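# The exact range of boundedness of almost diagonal operators on matrix-weighted Besov-type and Triebel–Lizorkin-type spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each individual matrix $A_p$ weight $W$ and all parameters $s,\tau,p,q$, we determine exactly when all $(D,E,F)$-almost diagonal operators are bounded on $\dot b^{s,\tau}_{p,q}(W)$ or $\dot f^{s,\tau}_{p,q}(W)$. The condition of Bu, Hytönen, Yang and Yuan on $D$ is not optimal in general: a sum must be replaced by a maximum. We also settle the open sharpness problem for $q<\min(1,p)$. For matrix $A_{p,\infty}$ weights we improve the known sufficient conditions, and for $\tau=0$ we prove that ours are necessary for every weight.

## 1. Introduction

### 1.1. Setting

Throughout, $s\in\mathbb R$, $\tau\ge0$, $0<p<\infty$ and $0<q\le\infty$. We write $x_\pm=\max(\pm x,0)$. The conjugate exponent of $r$ is $r'$, with $r'=\infty$ for $r\le1$. The average of $g$ over $Q$ is $\langle g\rangle_Q$.

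Let $\mathscr Q$ be the family of dyadic cubes $Q=x_Q+\ell(Q)[0,1)^n$, with $\ell(Q)=2^{-j_Q}$. We denote by $Q^{(k)}$ the $k$-th ancestor of $Q$, by $\mathrm{ch}_kQ$ its $2^{kn}$ descendants of generation $k$, and by $\mathscr Q(Q)$ all its dyadic subcubes. For a sequence $(u_Q)$, put $u_j=\sum_{j_Q=j}u_Q\mathbf 1_Q$.

Let $W$ be an $m\times m$ matrix weight on $\mathbb R^n$. Its reducing operators are positive definite matrices $A_Q$ with $|A_Qz|^p\approx\langle|W^{1/p}z|^p\rangle_Q$ for $z\in\mathbb C^m$. In standard equivalent forms (see [1, 3]),

$$W\in A_p\iff\sup_Q\langle\|A_QW^{-1/p}\|^{p'}\rangle_Q^{1/p'}<\infty,$$

$$W\in A_{p,\infty}\iff\sup_Q\langle\log_+\|A_QW^{-1/p}\|\rangle_Q<\infty .$$

The suprema are over all cubes, and the first mean is an essential supremum if $p\le1$. Thus $A_p\subset A_{p,\infty}$.

Let $\mathcal L=\ell^q(L^p)$ if $\dot a=\dot b$, and $\mathcal L=L^p(\ell^q)$ if $\dot a=\dot f$. For $t=(t_Q)\subset\mathbb C^m$ set $u_Q=|Q|^{-s/n-1/2}t_Q$ and

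$$\|t\|_{\dot a^{s,\tau}_{p,q}(W)}=\sup_{P\in\mathscr Q}|P|^{-\tau}\big\|\{\mathbf 1_P|W^{1/p}u_j|\}_{j\ge j_P}\big\|_{\mathcal L}.$$

A complex matrix $(b_{Q,R})$ is *$(D,E,F)$-almost diagonal* if $|b_{Q,R}|\lesssim b^{DEF}_{Q,R}$, where

$$b^{DEF}_{Q,R}=\Big(1+\frac{|x_Q-x_R|}{\max(\ell(Q),\ell(R))}\Big)^{-D}\begin{cases}(\ell(Q)/\ell(R))^E,&\ell(Q)\le\ell(R),\\ (\ell(R)/\ell(Q))^F,&\ell(R)<\ell(Q).\end{cases}$$

We call $(D,E,F)$ **admissible** if every such matrix defines, by absolutely convergent series, a bounded operator on $\dot a^{s,\tau}_{p,q}(W)$.

Put $\lambda=n(1/p-\tau)$. Following [2], we distinguish these cases.

| Case | Parameters | $J_\tau$ |
|---|---|---|
| subcritical, type $\dot b$ | $\lambda>0$, or $\lambda=0$ and $q<\infty$ | $n/\min(1,p)$ |
| subcritical, type $\dot f$ | $\lambda>0$ | $n/\min(1,p,q)$ |
| critical, type $\dot f$ | $\lambda=0$ and $q<\infty$ | $n/\min(1,q)$ |
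| supercritical | $\lambda<0$, or $\lambda=0$ and $q=\infty$ | $n$ |

Write $\omega(Q,R)=\|A_QA_R^{-1}\|$. For $1\le t\le\infty$, with a maximum when $t=\infty$, define

$$\Delta_k=\sup_{Q\in\mathscr Q}\omega(Q,Q^{(k)}),\qquad \Gamma_k(t)=\sup_{Q\in\mathscr Q}\Big(2^{-kn}\sum_{R\in\mathrm{ch}_kQ}\omega(Q,R)^t\Big)^{1/t},$$

$$\delta=\lim_{k\to\infty}\tfrac1k\log_2\Delta_k,\qquad \gamma(t)=\lim_{k\to\infty}\tfrac1k\log_2\Gamma_k(t).$$

For $W\in A_p$, the number $p\delta$ is the infimum of the $A_p$-dimensions of $W$. For $W\in A_{p,\infty}$, the numbers $p\delta$ and $p\gamma(\infty)$ are the critical lower and upper dimensions of [3]; see Section 2.

### 1.2. Previous results

Extending work of Frazier and Jawerth [11] and Frazier and Roudenko [12], Bu, Hytönen, Yang and Yuan [2, Theorem 13.1] proved that, for $W\in A_p$, a triple is admissible if

$$D>J_\tau+\min\{(\delta-\lambda)_+,\delta\},\quad E>\tfrac n2+s+(\delta-\lambda)_+,\quad F>J_\tau-\tfrac n2-s-\lambda_-.\tag{1.1}$$

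They proved sharpness, using constant and power weights, in some cases with $\tau=0$ or $\tau\ge1/p$. Their examples cover neither $0<\tau<1/p$ nor the critical case with $q\le1$. Sharpness on $\dot f^{s,0}_{p,q}$ for $q<\min(1,p)$ was left open even without weights, and is still recorded as open in [5, Remark 7.21].

For $W\in A_{p,\infty}$, the same authors [4, Section 4] obtained (1.1) with $\gamma(\infty)$ added to the bounds for $D$ and $F$. For Besov spaces with $\tau=0$, Bu, Feng, Xue, Yang and Yuan [6] recently improved this by means of a critical rescaling index, and proved sharpness for power weights.

For scalar $w\in A_\infty$ and $\dot f^{s,0}_{p,q}(w)$, Bownik and Ho [8] obtained (1.1) with $n\max(1,r_w/p,1/q)$ in place of $J_\tau$, where $r_w=\inf\{r:w\in A_r\}$. Extensions to other settings appear in [5, 7, 15].

### 1.3. New results

**Theorem 1.** *Let $W\in A_p$. A triple $(D,E,F)$ is admissible for $\dot a^{s,\tau}_{p,q}(W)$ if and only if*

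$$\begin{gathered}D>\max\big\{J_\tau,\ n+\delta-\min(1,p)\lambda_+\big\},\\ E>\tfrac n2+s+(\delta-\lambda)_+,\qquad F>J_\tau-\tfrac n2-s-\lambda_-.\end{gathered}\tag{1.2}$$

This improves [2] in three ways.

1. **The sufficient condition is strictly weaker whenever $J_\tau>n$ and $\delta>\lambda$.** In that case $0\le\lambda<n/p$, and the old threshold for $D$ is $J_\tau+\delta-\lambda$. The new one is $\max\{J_\tau,\ n+(1-p)_+\lambda+\delta-\lambda\}$, and $n+(1-p)_+\lambda<J_\tau$. For example, take $W=|x|^{-d}$ with $0<d<n$, in the critical case with $q<1$. Then $n/q+d/p$ is replaced by $\max\{n/q,\ n+d/p\}$.
2. **Necessity holds for all parameters, endpoints included.** In particular, the Frazier–Jawerth conditions are necessary when $q<\min(1,p)$.
3. **Necessity holds for each weight**, and not only for an extremal weight of a given dimension.

For the larger class $A_{p,\infty}$, define

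$$J_W=\begin{cases}\max\{J_\tau,\ n/\min(1,p)+\gamma(p')\}&\text{in the subcritical cases},\\ \max\{J_\tau,\ n+\gamma(1)\}&\text{otherwise},\end{cases}$$

$$\mu=n+\delta+\inf_{\max(1,p)\le r\le\infty}\{\gamma(r')-\lambda p/r\}.$$

**Theorem 2.** *Let $W\in A_{p,\infty}$.*

*(a) A triple is admissible if*

$$D>\max\{J_W,\mu\},\quad E>\tfrac n2+s+(\delta-\lambda)_+,\quad F>J_W-\tfrac n2-s-\lambda_-.\tag{1.3}$$

*(b) Every admissible triple satisfies (1.2).*

*(c) If $\tau=0$, a triple is admissible if and only if*

$$D>J_W,\qquad E>\tfrac n2+s,\qquad F>J_W-\tfrac n2-s.$$

Since $\gamma(t)\le\gamma(\infty)$, part (a) contains the result of [4]. Part (c) is exact for every weight, so it contains the isotropic cases of the results of [6, 8].

For example, consider $\dot f^{s,0}_{2,2/3}(w)$ on $\mathbb R^2$ with $w=|x_1|^3$. Here $\gamma(t)=\frac32-\frac1t$ and $r_w=4$. The threshold for $D$ is $9/2$ in [4] and $4$ in [8], while the exact value is $J_W=3$.

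When $W\notin A_p$ and $\tau>0$, we do not claim that the conditions on $D$ and $F$ in (1.3) are necessary.

We show below that, for $W\in A_p$, the function $\gamma$ vanishes on $[1,p']$. Then (1.3) coincides with (1.2), so Theorem 1 follows from Theorem 2(a) and (b).

## 2. Preliminaries

From now on $W\in A_{p,\infty}$. Constants may depend on $W$, on the fixed parameters, and on an arbitrarily small $\varepsilon>0$. We use the following known facts.

**(F1)** If $0<r<\infty$ and $0<\sigma<\min(r,q)$, the map $\{g_j\}\mapsto\{\mathcal M(|g_j|^\sigma)^{1/\sigma}\}$ is bounded on $L^r(\ell^q)$, where $\mathcal M$ is the maximal operator [10]. Consequently, suppose $E_Q\subset Q$ and $|E_Q|\ge|Q|/2$. Replacing $\mathbf 1_Q$ by $\mathbf 1_{E_Q}$ in $\|\{v_j\}\|_{L^r(\ell^q)}$ then gives an equivalent quantity [11, Proposition 2.7].

**(F2)** For scalar sequences and $q<\infty$, the quantities $\sup_P|P|^{-1/r}\|\{\mathbf 1_Pv_j\}_{j\ge j_P}\|_{L^r(\ell^q)}$ are equivalent for all $0<r<\infty$ [11, Corollary 5.7].

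**(F3)** If $\ell(Q)\approx\ell(R)$ and $\operatorname{dist}(Q,R)\lesssim\ell(Q)$, then $\omega(Q,R)\lesssim1$ [3, Section 6].

**(F4)** For $\Lambda>1$, the set $\{y\in Q:\|A_QW^{-1/p}(y)\|>\Lambda\}$ has measure at most $C|Q|/\log\Lambda$. The same bound holds for any disjoint union of cubes $R\subset Q$ with $\omega(Q,R)>\Lambda$. See [16, Lemma 3.1] and [3, Corollary 3.9 and Lemma 3.10].

**(F5)** For scalar sequences, by [3, Corollary 5.8],

$$\Big\|\Big\{\sum_{j_Q=j}\|W^{1/p}A_Q^{-1}\|v_Q\mathbf 1_Q\Big\}_j\Big\|_{L^p(\ell^q)}\lesssim\|\{v_j\}\|_{L^p(\ell^q)}.$$

Write $\|v\|_Y=\|\{v_j\}\|_{\mathcal L}$. These facts give the known equivalence

$$\|\{|W^{1/p}u_j|\}\|_{\mathcal L}\approx\|(|A_Qu_Q|)_Q\|_Y.\tag{2.1}$$

For type $\dot b$ it follows from the definition of $A_Q$. For type $\dot f$, one direction is (F5), and the other follows from (F4) and (F1).

We constantly use $\omega(Q,R)\le\omega(Q,S)\omega(S,R)$. Also $|R|\,\omega(R,Q)^p\approx\int_R\|W^{1/p}A_Q^{-1}\|^p$, so disjoint cubes $R_i\subset Q$ satisfy

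$$\sum_i|R_i|\,\omega(R_i,Q)^p\lesssim|Q|,\quad\text{with }\approx\text{ if they partition }Q.\tag{2.2}$$

The sequences $\Delta_k$ and $\Gamma_k(t)$ are submultiplicative, and finite by (F3). By Fekete's lemma, the limits $\delta$ and $\gamma(t)$ exist and

$$2^{k\delta}\le\Delta_k\lesssim2^{k(\delta+\varepsilon)},\qquad2^{k\gamma(t)}\le\Gamma_k(t)\lesssim2^{k(\gamma(t)+\varepsilon)}.\tag{2.3}$$

By (2.2), $0\le\delta\le n/p$. Also by (2.2), at least half of the cubes $R\in\mathrm{ch}_kQ$ satisfy $\omega(Q,R)\ge\omega(R,Q)^{-1}\gtrsim1$, so $\gamma\ge0$. By Hölder's inequality, $\gamma$ is nondecreasing and

$$\gamma(r')\le\gamma(1)/r'+\gamma(\infty)/r\qquad(1<r<\infty).\tag{2.4}$$

If $W\in A_p$, then for every matrix $M$,

$$\|A_R^{-1}M\|\approx\langle\|W^{-1/p}M\|^{p'}\rangle_R^{1/p'}.\tag{2.5}$$

Here $\gtrsim$ follows from the $A_p$ condition, and $\lesssim$ holds because $\|A_R^{-1}W^{1/p}\|\lesssim1$ on at least half of $R$. Taking $M=A_Q$ and averaging over $R\in\mathrm{ch}_kQ$ gives $\Gamma_k(p')\lesssim1$. Hence $\gamma=0$ on $[1,p']$, as claimed above.

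By (2.5), the definition of $A_p$-dimension $d$ in [2] amounts to $\omega(Q,2^kQ)^p\lesssim2^{kd}$. By [3, Lemma 3.5], the lower and upper dimensions likewise measure the growth of $\omega(Q,2^kQ)^p$ and $\omega(2^kQ,Q)^p$. With (F3), this gives the identifications stated in Section 1.1.

The next lemma uses a standard stopping time for reducing operators; compare [13, 16].

**Lemma 3.** *There is a constant $C$ with the following properties.*

*(i) For each $P\in\mathscr Q$ there are a family $\mathcal S\subset\mathscr Q(P)$ containing $P$ and disjoint sets $E_S\subset S$, $S\in\mathcal S$, with $|E_S|\ge|S|/2$, such that*

$$\pi Q=\pi R\ \Longrightarrow\ C^{-1}\le\omega(Q,R)\le C.$$

*Here $\pi Q$ is the smallest member of $\mathcal S$ containing $Q\in\mathscr Q(P)$.*

*(ii) For every $L$ there is $P_L\in\mathscr Q$ such that $\omega(Q,R)\ge C^{-1}$ for all $Q,R\in\bigcup_{k\le L}\mathrm{ch}_kP_L$.*

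*Proof.* (i) Start with $P$. Given a selected cube $S$, select the maximal dyadic cubes $R\subsetneq S$ with $\max\{\omega(R,S),\omega(S,R)\}>\Lambda$. By (2.2) and (F4), they cover at most half of $S$ if $\Lambda$ is large. Let $E_S$ be the rest of $S$. The assertion holds with $C=\Lambda^2$.

(ii) Fix $P$ and its family $\mathcal S$. The measures of the cubes $S^{(k)}$, with $S\in\mathcal S$ and $k\le L$, have a finite sum. Since $\sum_{Q\in\mathscr Q(P)}|Q|=\infty$, some $P_L\in\mathscr Q(P)$ is not of this form. Then $\pi$ is constant on $\bigcup_{k\le L}\mathrm{ch}_kP_L$. ∎

## 3. Reduction to three positive operators

All scalar sequences below are nonnegative. Define

$$\|v\|_X=\sup_P|P|^{-\tau}\|v\mathbf 1_{\mathscr Q(P)}\|_Y,\qquad\|v\|_Z=\sup_Q\ell(Q)^\lambda v_Q.$$

With $\theta=\min(1,p,q)$, both $\|\cdot\|_X^\theta$ and $\|\cdot\|_Y^\theta$ are countably subadditive. Operator norms refer to $X$. Keeping one level in the definition of $X$ gives

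$$\ell(Q)^\lambda\Big(2^{-kn}\sum_{R\in\mathrm{ch}_kQ}v_R^p\Big)^{1/p}\le\|v\|_X.\tag{3.1}$$

In particular $\|v\|_Z\le\|v\|_X$.

Set $\alpha=E-\frac n2-s$ and $\beta=F+\frac n2+s$, and define

$$(V_kv)_Q=\omega(Q,Q^{(k)})v_{Q^{(k)}},\qquad(U_kv)_Q=\sum_{R\in\mathrm{ch}_kQ}\omega(Q,R)v_R,$$

$$(Hv)_Q=\sum_{\ell(R)=\ell(Q)}\Big(1+\frac{|x_Q-x_R|}{\ell(Q)}\Big)^{-D}\omega(Q,R)v_R,$$

$$G_V=\sum_{k\ge0}2^{-k\alpha}V_k,\qquad G_U=\sum_{k\ge0}2^{-k\beta}U_k.$$

The operators $U_k^0$ and $H^0$ are defined in the same way with $\omega\equiv1$. Inequalities between operators are entrywise.

**Lemma 4.** *The triple $(D,E,F)$ is admissible if and only if $H$, $G_V$ and $G_U$ are bounded on $X$.*

*Proof.* In the variables $u_Q$, almost diagonal matrices become the matrices dominated by $b^{D\alpha\beta}$. Let $K_{Q,R}=b^{D\alpha\beta}_{Q,R}\,\omega(Q,R)$. If $K$ is bounded on $X$, admissibility follows, as in [12], from (2.1) and $|A_Qu_R|\le\omega(Q,R)|A_Ru_R|$.

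Conversely, assume admissibility. For $1\le a,b\le m$, choose unimodular numbers $\zeta^{ab}_{Q,R}$ with $\zeta^{ab}_{Q,R}(A_QA_R^{-1})_{ab}\ge0$. Given $v\in X$, apply the matrix $B^{ab}=(\zeta^{ab}_{Q,R}b^{D\alpha\beta}_{Q,R})$ to $u_R=v_RA_R^{-1}\mathbf e_b$, where $\mathbf e_b$ is a standard basis vector. The $a$-th coordinate of $A_Q(B^{ab}u)_Q$ is

$$\sum_Rb^{D\alpha\beta}_{Q,R}\,|(A_QA_R^{-1})_{ab}|\,v_R.$$

Summing over $a,b$ and using (2.1) shows that $K$ is bounded.

Finally,

$$H+G_V+G_U\lesssim K\lesssim G_VH+HG_U.$$

The first inequality is immediate. For the second, replace the smaller of $Q,R$ by its ancestor of the same size as the larger, and use the submultiplicativity of $\omega$. The distance factor changes by a bounded amount. ∎

## 4. Sufficiency

The improvement in $D$ comes from the next lemma: the growing factor multiplies only the smaller norm $\|v\|_Z$.

**Lemma 5.** *For all $k\ge0$,*

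$$\|V_kv\|_X\lesssim\|v\|_X+2^{k((\delta-\lambda)_++\varepsilon)}\|v\|_Z.$$

*Proof.* First, $\|V_kv\|_Y\lesssim\|v\|_Y$ uniformly in $k$. Indeed, put $u_R=v_RA_R^{-1}\mathbf e_b$ and $\tilde u_Q=u_{Q^{(k)}}$. Then $\tilde u_j=u_{j-k}$, so the left side of (2.1) is the same for $u$ and $\tilde u$. Apply (2.1) to both and sum over $b$.

Now fix $P$. On cubes $Q\subset P$ with $j_Q\ge j_P+k$, we have $V_kv=V_k(v\mathbf 1_{\mathscr Q(P)})$. This part has $Y$-norm at most $C|P|^\tau\|v\|_X$.

If $Q\in\mathrm{ch}_{k-i}P$ with $1\le i\le k$, then $Q^{(k)}=P^{(i)}$, and

$$(V_kv)_Q\le\omega(Q,P)\,\Delta_i\,(2^i\ell(P))^{-\lambda}\|v\|_Z.$$

By (2.2), this level has $L^p$ norm at most $C|P|^\tau\Delta_i2^{-i\lambda}\|v\|_Z$. Add these $k$ levels by $\theta$-subadditivity and use (2.3). The factor $k^{1/\theta}$ is absorbed into $\varepsilon$. ∎

Put

$$\nu=\mu-(\delta-\lambda)=n+\inf_{\max(1,p)\le r\le\infty}\{\gamma(r')+\lambda(1-p/r)\}.$$

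Then

$$\nu\le J_W.\tag{4.1}$$

In the subcritical cases, take $r=\max(1,p)$ and use $\lambda\le n/p$. In the other cases, take $r=\infty$.

**Lemma 6.** *For all $k\ge0$, we have $\|U_kv\|_Z\lesssim2^{k(\nu+\varepsilon)}\|v\|_X$.*

*Proof.* Let $\|v\|_X=1$. By (3.1), the $p$-mean of $v$ over $\mathrm{ch}_kQ$ is at most $\ell(Q)^{-\lambda}$, and its maximum there is at most $2^{k\lambda}\ell(Q)^{-\lambda}$. For $r\ge\max(1,p)$, its $r$-mean is therefore at most $2^{k\lambda(1-p/r)}\ell(Q)^{-\lambda}$. Hölder's inequality gives

$$\ell(Q)^\lambda(U_kv)_Q\le2^{kn}\,\Gamma_k(r')\,2^{k\lambda(1-p/r)}.$$

Choose $r$ nearly optimal and use (2.3). ∎

A similar gain for $p<1$ occurs in embeddings of smoothness Morrey spaces into $L^1_{\rm loc}$ [14].

**Lemma 7.** *For all $k\ge0$, we have $\|U_k\|\lesssim2^{k(J_W-\lambda_-+\varepsilon)}$.*

*Proof.* For $0<r<\infty$, put $C_k(r)=2^{kn/\min(1,r)}\Gamma_k(r')$. The functional $v\mapsto\sum_R\omega(Q,R)v_R$ on $\ell^r(\mathrm{ch}_kQ)$ has norm $\|\omega(Q,\cdot)\|_{\ell^{r'}}$. Hence $C_k(r)$ is the best constant, uniformly in $Q$, in

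$$|Q|(U_kv)_Q^r\le C_k(r)^r\sum_{R\in\mathrm{ch}_kQ}|R|v_R^r.\tag{4.2}$$

*Subcritical type $\dot b$.* Applying (4.2) with $r=p$ on each level gives $\|U_k\|\le C_k(p)$, which suffices.

*Supercritical case.* Here $\|v\|_X\approx\|v\|_Z$, because

$$|P|^{-\tau}\|v\mathbf 1_{\mathscr Q(P)}\|_Y\le\ell(P)^\lambda\|\{2^{j\lambda}\}_{j\ge j_P}\|_{\ell^q}\|v\|_Z\lesssim\|v\|_Z.$$

Apply Lemma 6, noting that $\nu\le n+\gamma(1)+\lambda=J_W-\lambda_-$.

*Subcritical and critical type $\dot f$.* Write $\|v\|_{r,q}=\|\{v_j\}\|_{L^r(\ell^q)}$. We claim that, for every $0<r<\infty$, uniformly in $P$,

$$\|\mathbf 1_{\mathscr Q(P)}U_kv\|_{r,q}\lesssim2^{k(\phi(r)+\varepsilon)}\|\mathbf 1_{\mathscr Q(P)}v\|_{r,q},\tag{4.3}$$

where

$$\phi(r)=\max\Big\{\frac n{\min(1,r,q)},\ \frac n{\min(1,r)}+\gamma(r')\Big\}.$$

Taking $r=p$ proves the subcritical case. In the critical case, (F2) allows any $r$, and $\phi(r)\to J_W$ as $r\to\infty$ by (2.4).

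To prove (4.3), we may assume that $v$ is supported in $\mathscr Q(P)$. Take $\mathcal S$ from Lemma 3(i). Let $Q\subset P$ and $R\in\mathrm{ch}_kQ$. If $\pi R=\pi Q$, then $\omega(Q,R)\lesssim1$. Otherwise, let $S\in\mathcal S$ be the largest cube with $R\subset S\subsetneq Q$. Then $\pi(S^{(1)})=\pi Q$, so $\omega(Q,R)\lesssim\omega(S,R)$ by (F3). Thus, on $\mathscr Q(P)$,

$$U_kv\lesssim U_k^0v+\sum_{i=1}^kU_i^0(\mathbf 1_{\mathcal S}U_{k-i}v).\tag{4.4}$$

For $0<\sigma<\min(1,r,q)$ and any sequence $w$, we have $(U_i^0w)_j\lesssim2^{in/\sigma}\mathcal M(w_{j+i}^\sigma)^{1/\sigma}$. By (F1),

$$\|U_i^0w\|_{r,q}\lesssim2^{in/\sigma}\|w\|_{r,q}.\tag{4.5}$$

Next let $\mathcal S_h=\bigcup_{S\in\mathcal S}\mathrm{ch}_hS$. By (F1), the disjointness of the sets $E_S$, and (4.2),

$$\|\mathbf 1_{\mathcal S}U_hv\|_{r,q}^r\lesssim\sum_{S\in\mathcal S}|S|(U_hv)_S^r\le C_h(r)^r\sum_{R\in\mathcal S_h}|R|v_R^r.\tag{4.6}$$

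Every dyadic cube $T$ satisfies

$$\sum_{R\in\mathcal S_h,\,R\subset T}|R|\le(h+2)|T|.$$

Indeed, the cubes with $R^{(h)}\subset T$ contribute at most $\sum_{S\in\mathcal S,\,S\subset T}|S|\le2|T|$. The others belong to $\mathrm{ch}_iT$ for some $i<h$.

Apply this packing bound to the maximal cubes $T$ with $v_T>y$, and integrate against $ry^{r-1}dy$. This gives

$$\sum_{R\in\mathcal S_h}|R|v_R^r\le(h+2)\int\sup_jv_j^r\le(h+2)\|v\|_{r,q}^r.\tag{4.7}$$

By (4.4)–(4.7), the constant in (4.3) is at most a polynomial in $k$ times $\max_{0\le i\le k}2^{in/\sigma}C_{k-i}(r)$. Choose $\sigma$ close to $\min(1,r,q)$ and use (2.3). ∎

**Proof of Theorem 2(a).** By Lemmas 5 and 7, $G_V$ and $G_U$ are bounded when $\alpha>(\delta-\lambda)_+$ and $\beta>J_W-\lambda_-$. It remains to bound $H$.

Let $(Nv)_Q=\sum_{R\subset3Q,\,\ell(R)=\ell(Q)}v_R$. This operator is bounded on $Z$, and also on $Y$ (use (F1) for type $\dot f$). Since $3P$ consists of $3^n$ dyadic cubes of side $\ell(P)$, it is bounded on $X$.

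Given $Q,R$ of equal size, let $l\ge0$ be minimal with $|x_Q-x_R|\le2^l\ell(Q)$. Then $R^{(l)}\subset3Q^{(l)}$, and (F3) gives $\omega(Q,R)\lesssim\omega(Q,Q^{(l)})\,\omega(R^{(l)},R)$. Therefore

$$H\lesssim\sum_{l\ge0}2^{-lD}V_lNU_l.$$

By Lemmas 5–7,

$$\begin{aligned}\|V_lNU_lv\|_X&\lesssim\|U_lv\|_X+2^{l((\delta-\lambda)_++\varepsilon)}\|U_lv\|_Z\\&\lesssim2^{l(\max\{J_W,\mu\}+2\varepsilon)}\|v\|_X.\end{aligned}$$

Here we used $\nu+(\delta-\lambda)_+=\max\{\nu,\mu\}$ and (4.1). So $H$ is bounded if $D>\max\{J_W,\mu\}$, and Lemma 4 completes the proof. ∎

## 5. Necessity

Assume that $(D,E,F)$ is admissible. By Lemma 4, $H$, $G_V$ and $G_U$ are bounded.

Endpoints are excluded by a device familiar from Datko's theorem on semigroups [9]. Since $U_k\le U_iU_{k-i}$ for $0\le i\le k$, we have $(k+1)2^{-k\beta}U_k\le G_U^2$. The same argument applies to $V_k$. Hence

$$2^{-k\beta}\|U_k\|\to0,\qquad2^{-k\alpha}\|V_k\|\to0.\tag{5.1}$$

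### Step 1. $\alpha>(\delta-\lambda)_+$ and $\beta>n-\lambda_-$

Let $v$ be the indicator of a single cube $S$, so that $\|v\|_X=\ell(S)^\lambda$. By (3.1) and (2.2), $\|V_kv\|_X\gtrsim\ell(S)^\lambda$. Also $\|V_kv\|_X\ge\ell(Q)^\lambda\omega(Q,S)$ for each $Q\in\mathrm{ch}_kS$. Thus

$$\|V_k\|\gtrsim\max\{1,2^{-k\lambda}\Delta_k\}\ge2^{k(\delta-\lambda)_+}.$$

The indicator of $\mathrm{ch}_kS$ has norm $\ell(S)^\lambda2^{k\lambda_-}$. Testing $U_k$ on it gives

$$\|U_k\|\ge2^{k(n-\lambda_-)}\Gamma_k(1)\ge2^{k(n-\lambda_-)}.$$

Both claims now follow from (5.1).

### Step 2. $D>J_\tau$ and $\beta>J_\tau-\lambda_-$

Let $I=[0,1)^n$ and $T\in\{H,U_l\}$. If $v,v'$ are finitely supported in $\mathscr Q(I)$, then

$$v'\le T^0v\quad\Longrightarrow\quad\|v'\|_X\le C\|T\|\,\|v\|_X,\tag{5.2}$$

with $C$ from Lemma 3. To see this, transplant both sequences affinely to a cube $P_L$ from Lemma 3(ii), with $L$ large. Both norms are multiplied by $\ell(P_L)^\lambda$, and $\omega\ge C^{-1}$ on all pairs of cubes involved.

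If $v$ is the indicator of $\mathrm{ch}_{l+1}I$, then

$$H^0v\ge\Big(\sum_{\xi\in\Omega}(1+|\xi|)^{-D}\Big)v,\qquad\Omega=\{0,\dots,2^l-1\}^n.$$

By (5.2), these sums are bounded in $l$, so $D>n$. With Step 1, this settles the supercritical case.

For the remaining cases, fix $l\ge1$ and give $\Omega$ the uniform probability measure. Put $\xi(Q)=(x_Q-x_{Q^{(l)}})/\ell(Q)\in\Omega$. For $x\in I$ and $i\ge1$, let $\xi_i(x)=\xi(Q)$, where $Q\ni x$ and $j_Q=il$. These are disjoint blocks of binary digits of $x$, so they are independent and uniformly distributed.

For a finite set $\mathcal I$ of positive integers and $g:\Omega\to[0,\infty)$, define

$$v^g_Q=\begin{cases}g(\xi(Q)),&Q\subset I\text{ and }j_Q=il\text{ for some }i\in\mathcal I,\\0,&\text{otherwise}.\end{cases}$$

We use three choices of $\mathcal I$ and of an exponent $\rho$.

| | Assumptions | $\mathcal I$ | $\rho$ |
|---|---|---|---|
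| (A) | $\lambda>0$ | $\{L\}$ | $p$ |
| (B) | type $\dot b$, $\lambda\ge0$, $q<\infty$ | $\{1,\dots,L\}$ | $p$ |
| (C) | type $\dot f$, $\lambda\ge0$, $q<\infty$ | $\{1,\dots,L\}$ | $q$ |

Let $c_L=(\#\mathcal I)^{1/q}$ and $g_0=\mathbf 1_{\{0\}}$. We claim that

$$\liminf_{L\to\infty}\frac{\|v^g\|_X}{c_L}\ge\|g\|_{L^\rho(\Omega)},\qquad\limsup_{L\to\infty}\frac{\|v^{g_0}\|_X}{c_L}\le2^{-ln/\rho}.\tag{5.3}$$

For the first inequality, take $P=I$ in the definition of $X$. In cases (A) and (B), $\|v^g\|_Y=c_L\|g\|_{L^p(\Omega)}$. In case (C), the law of large numbers and bounded convergence give

$$\frac{\|v^g\|_Y}{c_L}=\Big(\int_I\Big(\frac1L\sum_{i=1}^Lg(\xi_i)^q\Big)^{p/q}\Big)^{1/p}\longrightarrow\|g\|_{L^q(\Omega)}.$$

For the second inequality, it suffices to consider $P\subset I$, and then $\ell(P)^\lambda\le1$. At most one index $i$ satisfies $(i-1)l<j_P\le il$. The blocks $\xi_i$ with $(i-1)l\ge j_P$ remain independent and uniform on $P$. Hence $|P|^{-\tau}\|v^{g_0}\mathbf 1_{\mathscr Q(P)}\|_Y$ is at most

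- $\max\{2^{-ln/p},\,2^{-(L-1)l\lambda}\}$ in case (A);
- $(1+L2^{-lnq/p})^{1/q}$ in case (B);
- $\big(\mathbb E(1+\Sigma_L)^{p/q}\big)^{1/p}$ in case (C), where $\Sigma_L$ is binomial with parameters $L$ and $2^{-ln}$.

Divided by $c_L$, each bound tends to $2^{-ln/\rho}$. This proves (5.3).

Now $H^0v^{g_0}\ge v^g$ for $g(\xi)=(1+|\xi|)^{-D}$. Moreover, $U_l^0v^{g_0}$ equals $1$ on all subcubes of $I$ at the levels $(i-1)l$, $i\in\mathcal I$, so its norm is at least $c_L$. By (5.2) and (5.3), uniformly in $l$,

$$\Big(\sum_{\xi\in\Omega}(1+|\xi|)^{-D\rho}\Big)^{1/\rho}\lesssim\|H\|,\qquad\|U_l\|\gtrsim2^{ln/\rho}.$$

Thus $D>n/\rho$, and $\beta>n/\rho$ by (5.1). In every subcritical or critical case, $J_\tau$ is the maximum of $n$ and the applicable values of $n/\rho$. This completes Step 2.

### Step 3. $D>n+\delta-\min(1,p)\lambda_+$

If $\tau=0$, the right side is at most $n/\min(1,p)$, because $\delta\le n/p=\lambda$. Step 2 then applies. So assume $\tau>0$, and put $\eta=n-\min(1,p)\lambda_+$.

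Fix $Q\in\mathscr Q$. For $l\ge0$, let $S_l$ be a child of $Q^{(l+1)}$ other than $Q^{(l)}$. The cubes $S_l$ are disjoint. Set

$$(k_l,h_l)=\begin{cases}(\lfloor l\tau p\rfloor,\,1),&p<1\text{ and }\lambda>0,\\(l,\,2^{-l\lambda_+}),&\text{otherwise}.\end{cases}$$

In both cases $k_l\le l$ and $2^{nk_l}h_l\approx2^{l\eta}$.

In each cube of $\mathrm{ch}_{k_l}S_l$, select one dyadic subcube $R$ of side $\ell(Q)$ that minimizes $\omega(R,S_l)$. Call the selected family $\mathcal G_l$. By minimality and (2.2), the mean of $\omega(R,S_l)^p$ over $\mathcal G_l$ is bounded. Jensen's inequality gives

$$\sum_{R\in\mathcal G_l}\frac{h_l}{\omega(R,S_l)}\gtrsim2^{l\eta}.\tag{5.4}$$

Define $v_R=h_l$ for $R\in\mathcal G_l$, and $v_R=0$ elsewhere. If $P\subset S_l$ is dyadic with side $2^i\ell(Q)$, $0\le i\le l$, then

$$\sum_{R\subset P}v_R^p\le h_l^p\,2^{n(i-l+k_l)_+}\le2^{in\tau p}.$$

In the first case, the last inequality holds because $i-l+k_l\le i\tau p$. In the second, it holds because $in-lp\lambda_+\le i(n-p\lambda)=in\tau p$.

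Any other dyadic cube containing a selected cube is an ancestor $Q^{(i)}$. For such a cube, since $\tau>0$,

$$\sum_{R\subset Q^{(i)}}v_R^p\le\sum_{l<i}2^{ln\tau p}\lesssim2^{in\tau p}.$$

The sequence $v$ lives on one level, so these bounds give $\|v\|_X\lesssim\ell(Q)^\lambda$. By (3.1), $(Hv)_Q\lesssim1$, uniformly in $Q$.

For $R\in\mathcal G_l$ we have $|x_Q-x_R|\lesssim2^l\ell(Q)$. By (F3), we also have $\omega(Q,Q^{(l)})\lesssim\omega(Q,R)\,\omega(R,S_l)$. Since $D>0$, (5.4) yields

$$\sup_Q\sum_{l\ge0}2^{-l(D-\eta)}\omega(Q,Q^{(l)})=:C_0<\infty.$$

By submultiplicativity,

$$\begin{aligned}&(k+1)2^{-k(D-\eta)}\omega(Q,Q^{(k)})\\&\qquad\le\sum_{l=0}^k2^{-l(D-\eta)}\omega(Q,Q^{(l)})\cdot2^{-(k-l)(D-\eta)}\omega(Q^{(l)},Q^{(k)})\le C_0^2.\end{aligned}$$

Since $\Delta_k\ge2^{k\delta}$, this forces $D>\eta+\delta$. Steps 1–3 prove Theorem 2(b), and hence Theorem 1.

### Step 4. The case $\tau=0$

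Here $\delta\le\lambda$, so $\mu\le\nu\le J_W$. The sufficiency in Theorem 2(c) therefore follows from part (a). For necessity, in view of Steps 1 and 2, it remains to show that

$$\min(D,\beta)>\chi:=\frac n{\min(1,p)}+\gamma(p').$$

For a sequence $v$ supported in some $\mathrm{ch}_kP$, we have $\|v\|_X^p=\sum_R|R|v_R^p$. Since $C_k(p)$ is the best constant in (4.2), it follows that $\|U_k\|\ge C_k(p)\ge2^{k\chi}$. By (5.1), $\beta>\chi$.

For such $v$, for $Q\in\mathrm{ch}_kP$ and $0\le l\le k$, put

$$y_l(Q)=\sum_{R\in\mathrm{ch}_lQ^{(l)}}\omega(Q,R)v_R.$$

For every $c>0$ and cubes $Q,R$ of equal size,

$$\sum_{l:\,R\subset Q^{(l)}}2^{-lc}\lesssim\big(1+|x_Q-x_R|/\ell(Q)\big)^{-c}.$$

It follows that

$$\sum_{l=0}^k2^{-lDp}y_l(Q)^p\lesssim(Hv)_Q^p$$

in two situations. The first is $p\ge1$, where we take $c=D$ and use $\ell^1\subset\ell^p$. The second is when $v$ has a single nonzero entry, where we take $c=Dp$.

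Let $S\in\mathrm{ch}_{k-l}P$. By (F4), at least half of the cubes $Q\in\mathrm{ch}_lS$ satisfy $\omega(S,Q)\lesssim1$. For those cubes, $(U_lv)_S\lesssim y_l(Q)$. Multiplying the last display by $|Q|$ and summing over $Q$, we obtain in both situations

$$\sum_{l=0}^k2^{-lDp}\|U_lv\|_X^p\le C_1\|v\|_X^p,\tag{5.5}$$

with $C_1$ independent of $k$ and $P$. If $p<1$, then $p$-subadditivity extends (5.5) to all $v$ supported in $\mathrm{ch}_kP$.

The sequence $U_lv$ is supported in $\mathrm{ch}_{k-l}P$, and $U_k\le U_{k-l}U_l$. Applying (5.5) to $U_lv$ therefore gives

$$2^{-kDp}\|U_kv\|_X^p\le C_12^{-lDp}\|U_lv\|_X^p.$$

Sum over $0\le l\le k$, use (5.5) again, and take the supremum over $P$ and normalized $v$. The result is

$$(k+1)2^{-kDp}C_k(p)^p\le C_1^2.$$

Since $C_k(p)\ge2^{k\chi}$, we conclude that $D>\chi$. This proves Theorem 2(c). ∎
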